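# Representations and integral $K$-theory of hyperbolic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma$ be a hyperbolic group, possibly with torsion, which admits a quasiconvex hierarchy. We determine exactly which classes in the equivariant $K$-theory of $\underline E\Gamma$ are defined by finite-dimensional representations of $\Gamma$. They are the classes whose Chern character has no component in the positive-degree cohomology of the centralizers of elements of finite order, and they all come from one finite quotient. This identifies Adem's reduced representation ring integrally, shows that representations account for all the torsion in $K^0(B\Gamma)$, and gives a period–index theorem for projective representations.

## 0. Introduction

Let $\Gamma$ be a virtually torsion-free group with a cocompact classifying space $\underline E\Gamma$ for proper actions. Finite-dimensional complex representations define equivariant vector bundles, and hence a homomorphism
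$$\alpha\colon R(\Gamma)\longrightarrow K^0_\Gamma(\underline E\Gamma),$$
whose target completes to $K^0(B\Gamma)$ [AS]. For finite groups, representations account for all of $K^*(B\Gamma)$ by Atiyah's theorem [At]. Adem [A1] took up the corresponding question for infinite groups. He compared $K^*(B\Gamma)$ with a ring $R_{\mathcal F}(\Gamma)$ which records characters on elements of finite order, and expressed the remainder, with coefficients in $\mathbb C_p$, through the cohomology of centralizers. The calculation over a field was developed further in [LO, L].

The integral question is harder, because it requires constructing representations of $\Gamma$ itself. Compatible representations of the finite subgroups need not even come from an equivariant bundle [DL], and a torsion class need not come from representations [Wi]. The general positive results that we know enlarge the source of $\alpha$, to families of representations [R] or to approximate representations [Wi].

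In this paper we determine the image of $\alpha$ for hyperbolic groups with a quasiconvex hierarchy. The cohomology of centralizers turns out to be the only obstruction, with no denominators and no restriction on the finite subgroups. The main step is a gluing theorem. Representations of two vertex groups which agree on the edge group only in $K$-theory are joined by inserting between them a large finite covering, which carries the homotopy in its monodromy.

The proof uses the canonical retractions of Haglund and Wise [HW] and Volodin's model of algebraic $K$-theory. It also adapts a conjugation device that Gaifullin [G] introduced to realize homology classes by coverings of reflection manifolds. A related flexibility of finite coverings of hyperbolic 3-manifolds appears in [LS]. We do not know whether it suffices for the hierarchy to exist on a subgroup of finite index, and we make no claim about arithmetic groups of higher rank.

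## 1. Flat classes for $\Gamma$

**Definition 1.1.** $\mathcal{QH}$ is the smallest class of hyperbolic groups which contains the finite groups, and which contains a hyperbolic group whenever it is an amalgam or HNN extension of members of the class along a quasiconvex subgroup.

The class contains the finitely generated virtually free groups, the hyperbolic right-angled Coxeter groups, and the one-relator groups with torsion [W]. It is closed under extensions with finite kernel. Every hyperbolic group acting properly and cocompactly on a CAT(0) cube complex has a subgroup of finite index in $\mathcal{QH}$ [Ag, HW].

Conversely, by [W, Ag], a group $\Gamma\in\mathcal{QH}$ acts properly and cocompactly on a CAT(0) cube complex $X$, and has a normal subgroup $\Gamma_0$ of finite index acting freely with special quotient. The *type* of an edge of $X$ is the hyperplane of $X/\Gamma_0$ dual to its image. After shrinking $\Gamma_0$ we have the following [HW, §3].

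> **(S)** The edges at a vertex have distinct types, and two of them span a square whenever their types cross.

The complex $X$ is a model for $\underline E H$ for every $H\le\Gamma$. Put $\Delta=\Gamma/\Gamma_0$. Then $K^0_\Gamma(X)=K^0_\Delta(X/\Gamma_0)$ is finitely generated, and the Chern character is an isomorphism [A2, LO]
$$K^0_\Gamma(X)\otimes\mathbb C\;\cong\;\bigoplus_{(g)}H^{\rm even}(BC(g);\mathbb C).$$
Here $(g)$ runs over the conjugacy classes of elements of finite order, and $C(g)$ is the centralizer. The degree zero part records the traces of these elements on the fibres. Write $\mathrm{ch}_+$ for the part of positive degree.

**Definition 1.2.** A class in $K^0_\Gamma(X)$ is *flat* if it lies in the image of $\alpha$. As in [A1], $R_{\mathcal F}(\Gamma)$ is the quotient of $R(\Gamma)$ by the virtual representations which vanish on every finite subgroup.

**Proposition 1.3.** *If $x$ is flat, then $\mathrm{ch}_+(x)=0$.*

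Indeed, the component at $g$ is a linear combination of the Chern characters of the flat bundles on $BC(g)$ given by the eigenspaces of $g$. These vanish in positive degrees by Chern–Weil theory.

**Example 1.4.** The converse fails without hyperbolicity. The product of a torus and a Klein bottle has a cubical hierarchy, but it carries a torsion class which is not flat [Wi].

## 2. The image of the representation ring

**Theorem 2.1.** *For every $\Gamma\in\mathcal{QH}$ the sequence*
$$R(\Gamma)\xrightarrow{\ \alpha\ }K^0_\Gamma(\underline E\Gamma)\xrightarrow{\ \mathrm{ch}_+\ }\bigoplus_{(g)}\ \bigoplus_{i>0}H^{2i}(BC(g);\mathbb C)$$
*is exact. Moreover, $\Gamma$ has a finite quotient $G$ with $\alpha(R(G))=\ker\mathrm{ch}_+$.*

**Corollary 2.2.** *For $\Gamma\in\mathcal{QH}$ there is an exact sequence*
$$0\to\operatorname{Tors}K^0_\Gamma(\underline E\Gamma)\to\ker\mathrm{ch}_+\to R_{\mathcal F}(\Gamma)\to0 .$$
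*The map $\alpha$ is onto if and only if $H^{2i}(BC(g);\mathbb Q)=0$ for all $i>0$ and all $g$ of finite order.*

This is immediate, since the kernel of the full Chern character is the torsion subgroup. Thus a family of virtual representations of the finite subgroups extends to a virtual representation of $\Gamma$ exactly when it is realized by a virtual equivariant bundle with $\mathrm{ch}_+=0$. The rank of $R_{\mathcal F}(\Gamma)$ could already be obtained from conjugacy separability [MZ]; the corollary gives the lattice itself.

**Corollary 2.3.** *Every $\Gamma\in\mathcal{QH}$ has a finite quotient $G$ such that $K^0(BG)\to K^0(B\Gamma)$ has torsion-free cokernel, and its image contains the classes of all representations of $\Gamma$. Every torsion class in $K^0(B\Gamma)$ is the class of a virtual representation of $G$.*

To see this, take $G$ as in Theorem 2.1, with $\ker(\Gamma\to G)\le\Gamma_0$. Completion at the augmentation ideal turns $R(G)\to K^0_\Gamma(X)$ into $K^0(BG)\to K^0(B\Gamma)$ [At, AS]. It is exact on finitely generated $R(G)$-modules, so it preserves the absence of $\mathbb Z$-torsion. Finally, a finite module maps onto its completion.

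**Example 2.4.** If $\Gamma\in\mathcal{QH}$ is torsion-free, a complex vector bundle over $B\Gamma$ is stably flat if and only if its rational Chern classes vanish. The monodromy can be taken finite. Here we use that the negative of a reduced class of finite order is a positive multiple of it.

**Example 2.5 (period equals index).** Let $\Gamma\in\mathcal{QH}$ have cohomological dimension at most $3$, and let $\omega\in H^2(\Gamma;\mathbb C^\times)$ have order $n$. *Then the greatest common divisor of the dimensions of the projective representations of $\Gamma$ with multiplier $\omega$ is $n$.*

Taking determinants shows that $n$ divides each dimension. For the converse, lift $\omega$ to $H^2(\Gamma;\mu_n)$, and let $\tilde\Gamma\in\mathcal{QH}$ be the corresponding central extension. Since $BSU(n)$ is 3-connected, there is a $\tilde\Gamma$-equivariant $SU(n)$-bundle on $X$ on which $\mu_n$ acts by scalars. It has $c_1=0$, hence $\mathrm{ch}_+=0$. By Theorem 2.1 its class is that of a virtual representation of $\tilde\Gamma$. The part on which $\mu_n$ acts by the standard character has virtual dimension $n$.

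## 3. $K$-theory over a finite field

Fix a finite field $\mathbb F$ whose characteristic $\ell$ divides the order of no finite subgroup of $\Gamma$. We work with orbicomplexes $Z=[Y/\Pi]$, where $Y$ is a proper $\Pi$-complex whose isotropy groups have order prime to $\ell$. Coverings, bundles and sections over $Z$ are equivariant ones over $Y$. Local systems have finite-dimensional $\mathbb F$-vector spaces as fibres.

To an orbit $\Pi/C$ attach the algebraic $K$-theory space of its category of equivariant $\mathbb F$-vector bundles, which is $K(\mathbb FC)$. Let $\mathbf h(Z)$ be the homotopy limit of these spaces over the orbits mapping to $Y$, and put $h(Z)=\pi_0\mathbf h(Z)$. This is the equivariant algebraic $K$-theory of [FHM]. We use the following formal properties.

* $\mathbf h$ is homotopy invariant and takes homotopy pushouts to homotopy pullbacks. Thus points over $Z_1$ and $Z_2$ can be glued along a path between their restrictions to $Z_1\cap Z_2$.
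* A local system $V$ gives a point $[V]$, and an isomorphism gives a path.
* Tensor product makes $h(Z)$ a ring. If $Z$ is finite-dimensional, a class which vanishes on every orbit is nilpotent.
* For a finite covering $\pi$, direct image defines a transfer $\pi_*$ compatible with base change. It satisfies $\pi_*[V]=[\pi_*V]$ and $\pi_*\pi^*x=x\cdot[\pi_*\mathbb F]$.

We need the equivariant form of Quillen's theorem [Q].

**Theorem 3.1** [FHM]. *Let $\Delta$ be finite and let $q=|\mathbb F|\equiv1\pmod{|\Delta|}$. Brauer lifting identifies the $\Delta$-space representing $h$ with the homotopy fibre of $\psi^q-1$ on the $\Delta$-space representing $K^0_\Delta$. In particular, for a finite $\Delta$-complex $Y$ there is a homomorphism $h([Y/\Delta])\to K^0_\Delta(Y)$ which takes local systems to their Brauer lifts, and whose image is the subgroup fixed by $\psi^q$.*

Call $x\in h(Z)$ *$\ell$-flat* if some $\ell^kx$ lies in the subgroup generated by local systems. The $\ell$-flat classes form a subring and are preserved by transfers.

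**Lemma 3.2.** *Let $Z$ be finite-dimensional, and let $\pi\colon Z'\to Z$ be a covering of degree $\ell^a$ on whose fibres the isotropy groups act trivially. If $\pi^*x$ is $\ell$-flat, so is $x$.*

*Proof.* We have $[\pi_*\mathbb F]=\ell^a-\nu$, with $\nu$ nilpotent and $\ell$-flat. The class $x(\ell^a-\nu)$ is $\ell$-flat. Hence so is $x(\ell^{ak}-\nu^k)$, which equals $\ell^{ak}x$ for large $k$. ∎

Next we describe paths in $\mathbf h(Z)$ by finite data. Let $U$ and $W$ be local systems with $\operatorname{rk}W=m\operatorname{rk}U$. For a strict partial order $\prec$ on $\{1,\dots,m\}$, let $T_\prec\le GL(U_z^m)$ be the $\ell$-group of block matrices
$$1+\sum_{i\prec j}a_{ij}e_{ij},\qquad a_{ij}\in\operatorname{End}(U_z).$$
The cosets $T_\prec g\subset\operatorname{Iso}(W_z,U^m_z)$, ordered by inclusion, form a bundle of finite posets over $Z$. A *triangular section* is a section of the associated bundle of order complexes. An isomorphism $W\to U^m$ is an example.

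**Proposition 3.3.** *A triangular section $\kappa$ determines a homotopy class $\gamma(\kappa)$ of paths from $[W]$ to $[U^m]$. It is natural under pullback and depends only on the homotopy class of $\kappa$. For an isomorphism it is the usual path.*

*Suppose that $\dim Z\le n$, that every isotropy representation of $U$ contains the regular representation, and that $m$ is large in terms of $n$. Then every path from $[W]$ to $[U^m]$ is homotopic to some $\gamma(\kappa)$.*

*Proof.* Let $Y\to Z$ be the bundle of order complexes. For a coset $c$, let $\mathcal G_c$ be the groupoid with the two objects $W_z$ and $U_z^m$ generated by the isomorphisms in $c$. The fibrewise homotopy colimit of the spaces $B\mathcal G_c$ gives a map $\mathcal Y\to Y$ with two sections. There is a tautological local system on $\mathcal Y$, which restricts along these sections to $W$ and $U^m$.

If a finite group $C$ of order prime to $\ell$ preserves $c=T_\prec g$, it fixes an element of $c$, by coprime action. So $(B\mathcal G_c)^C\simeq BT_\prec^C$ is connected and $\mathbb Z[1/\ell]$-acyclic. For $i>0$ the groups $K_i(\mathbb FC)$ are finite of order prime to $\ell$ [Q]. Hence $\mathbf h(Y)\to\mathbf h(\mathcal Y)$ is an equivalence. The tautological class therefore descends to $Y$, and the two sections join it to $[W]$ and to $[U^m]$. Pulling the resulting path back along $\kappa$ defines $\gamma(\kappa)$.

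We have obtained a natural map from the space of triangular sections to the space of paths. Both spaces take cell attachments to homotopy pullbacks. For the last assertion it thus suffices to show that this map is $n$-connected when $Z=[\mathrm{pt}/C]$. Since a path exists, we may take $W=U^m$.

The ring $R=\operatorname{End}_C(U)$ is semisimple and Morita equivalent to $\mathbb FC$. Taking fixed points identifies the $C$-invariant cosets with the cosets $T_\prec(R)g\subset GL_m(R)$. Their poset is a model for Volodin's space $\mathcal V_m(R)$, the homotopy fibre of
$$\textstyle\bigcup_\prec BT_\prec(R)\longrightarrow BGL_m(R).$$
The tautological system is pulled back from this union. The union is $\mathbb Z[1/\ell]$-acyclic, so its map to $BGL(R)^+$ has an essentially unique based null-homotopy. Our map is consequently Volodin's map $\mathcal V_m(R)\to\Omega BGL(R)^+$. This is an equivalence for $m=\infty$ [S1]. Since $R$ has stable rank one, stability [S2] makes it $n$-connected once $m$ is large in terms of $n$. ∎

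## 4. Labelling hyperplanes

A hyperplane *bounds* a convex subcomplex $A\subset X$ if it does not cross $A$ but is dual to an edge with an endpoint in $A$. The union $A^+$ of the cubes meeting $A$ is again convex. Its hyperplanes are those which cross or bound $A$, and collapsing the latter gives a retraction $A^+\to A$. If $H$ is quasiconvex, every $H$-cocompact subset of $X$ lies in an $H$-cocompact convex subcomplex [H].

A map is *cubical* if it takes each cube onto a cube by collapsing some coordinates. Such a map $r$ either collapses a hyperplane $\Sigma$ or takes it into a hyperplane $r\Sigma$. Crossing hyperplanes which are not collapsed have crossing images.

The first lemma is an equivariant version of the canonical retraction of [HW].

**Lemma 4.1.** *Let $H\le\Gamma$ act cocompactly on a convex subcomplex $A$. There are a subgroup $\Gamma'\supseteq H$ of finite index in $\Gamma$, a retraction $\rho\colon\Gamma'\to H$, and a $\rho$-equivariant cubical retraction $r\colon X\to A$. Moreover $gA\cap A=\emptyset$ for $g\in\Gamma'-H$.*

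*Proof.* Each type $s$ acts as an involution on the vertices of $A$. It moves a vertex along its edge of type $s$ in $A$ if there is one, and fixes it otherwise.

Crossing types $s,t$ give commuting involutions. Indeed, if a vertex has both edges in $A$, they span a square in $A$ by (S) and convexity. If it has only the $s$-edge, then the other end of that edge has no $t$-edge in $A$, for the same reason.

Fix a vertex $o\in A$. For a vertex $u\in X$, let $r(u)$ be the result of applying to $o$ the types along an edge path from $o$ to $u$. This is independent of the path, since $X$ is simply connected. The case analysis above shows that $r$ extends to a cubical map. It is the identity on $A$, and it commutes with $H$, which permutes the types.

Put $H_0=H\cap\Gamma_0$. Reading paths from $o$ to $go$ defines an action of $\Gamma_0$ on the finite set of $H_0$-orbits of vertices of $A$. The stabilizer $\Gamma_1$ of $H_0o$ consists of those $g\in\Gamma_0$ for which $rg=\rho(g)r$ with $\rho(g)\in H_0$. The element $\rho(g)$ is unique, since $H_0$ acts freely. The group $\Gamma_1$ contains $H_0$ and is normalized by $H$. Set $\Gamma'=\Gamma_1H$ and $\rho(gh)=\rho(g)h$.

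If $g\in\Gamma'$ and $u,gu\in A$, then $\rho(g)^{-1}g\in\Gamma_0$ fixes $u$. So $g=\rho(g)\in H$. ∎

Negative curvature enters through the next lemma. The averaging in its proof is modelled on Adams's proof of boundary amenability [Ad].

**Lemma 4.2.** *Let $H$ act cocompactly on a convex subcomplex $A$, and let $\varepsilon>0$. There are an $H$-cocompact convex subcomplex $Q\supseteq A^+$ and an equivariant assignment of points $p_\Sigma\in A$ to the hyperplanes bounding $Q$, such that $d(p_\Sigma,p_{\Sigma'})<\varepsilon$ whenever $\Sigma$ and $\Sigma'$ cross.*

*Proof.* Let the CAT(0) metric be $\delta$-hyperbolic. There is $D$ such that every geodesic staying at distance at least $D$ from $A$ has nearest-point projection to $A$ of diameter at most $D$. Choose $n$ with $16D^2/n<\varepsilon^2$. Let $Q$ be an iterated cubical neighbourhood of $A$ which contains all points within $D+(2n+3)\delta$ of $A$.

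Join two hyperplanes bounding $Q$ by an edge if they cross. Let $S_k(\Sigma)$ be the projection to $A$ of the union of those within distance $k$ of $\Sigma$ in this graph. For $k\le n+1$, two points of that union are joined by at most $2n+3$ geodesic segments lying outside $Q$. The geodesic between them therefore stays at distance at least $D$ from $A$, and $\operatorname{diam}S_k(\Sigma)\le D$. For $p\in A$ put
$$u_\Sigma(p)=\frac1n\sum_{k=1}^n\ \sup_{y\in S_k(\Sigma)}d(p,y)^2 .$$
By the CAT(0) inequality, $u_\Sigma$ has a unique minimum point $p_\Sigma$, and
$$d(p,p_\Sigma)^2\le2\,\bigl(u_\Sigma(p)-\min u_\Sigma\bigr).$$

Since $\min u_\Sigma\le D^2$, the point $p_\Sigma$ is within $D$ of every point of $S_0(\Sigma)$. So it is within $2D$ of every point of $S_{n+1}(\Sigma)$. If $\Sigma'$ crosses $\Sigma$, then $S_k(\Sigma')\subseteq S_{k+1}(\Sigma)$, and hence
$$u_{\Sigma'}(p_\Sigma)\le\min u_\Sigma+4D^2/n .$$
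By symmetry $\min u_\Sigma\le\min u_{\Sigma'}+4D^2/n$. Thus $d(p_\Sigma,p_{\Sigma'})^2\le16D^2/n$. ∎

We now propagate a labelling of the hyperplanes bounding $Q$ throughout $X$. Equal labels count as comparable.

**Lemma 4.3.** *Let $H$ act cocompactly on a convex subcomplex $Q$. Let $\mathcal L$ be an $H$-poset with an invariant, strictly increasing rank function to $\{1,\dots,d\}$. Suppose that the hyperplanes bounding $Q$ are labelled equivariantly by $\mathcal L$, and that crossing ones have comparable labels.*

*Then there are a subgroup $\Gamma'\supseteq H$ of finite index, a retraction $\rho\colon\Gamma'\to H$, a $\rho$-equivariant extension of the labelling to a set of hyperplanes of $X$, and $\Gamma'$-invariant functions $t_1,\dots,t_d\colon X^{(0)}\to\{0,1\}$, such that:*

1. *crossing labelled hyperplanes have comparable labels, and no hyperplane crossing $Q$ is labelled;*
2. *$t_i$ changes only along edges dual to hyperplanes with a label of rank $i$;*
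3. *the vertices at which all the $t_i$ vanish are exactly those of $\Gamma'Q$;*
4. *$gQ^+\cap Q^+=\emptyset$ for $g\in\Gamma'-H$.*

*Proof.* For $j=0,\dots,d$ we construct a group $H_j\supseteq H$ acting cocompactly on a convex subcomplex $Q_j\supseteq Q$, a retraction $H_j\to H$, an equivariant labelling of some hyperplanes of $Q_j^+$, and invariant functions $t_1,\dots,t_j$ on the vertices of $Q_j$. These will satisfy (1)–(4), with $H_j$ in place of $\Gamma'$. In addition, every hyperplane bounding $Q_j$ will have a label of rank greater than $j$. Start with $H_0=H$ and $Q_0=Q$. At the end $Q_d$ has no bounding hyperplane, so $Q_d=X$ and we take $\Gamma'=H_d$.

Given stage $j$, apply Lemma 4.1 to $H_j$ and $Q_j^+$. This gives a group $\Gamma''$, a retraction $\Gamma''\to H_j$, and a map $r\colon X\to Q_j^+$. Give $\Sigma$ the label of $r\Sigma$ whenever the latter is defined and labelled. This preserves (1) and changes no label on $Q_j^+$.

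Delete from $X$ the open cubes crossed by those $\Sigma$ for which $r\Sigma$ bounds $Q_j$ and has a label of rank greater than $j+1$. Let $Q_{j+1}$ be the component containing $Q_j$, and let $H_{j+1}$ be its stabilizer in $\Gamma''$. Then $Q_{j+1}$ is convex and $H_{j+1}$-cocompact, and its bounding hyperplanes have labels of rank greater than $j+1$. The new retraction is the composite $H_{j+1}\to H_j\to H$.

Pull back $t_1,\dots,t_j$ along $X\xrightarrow{r}Q_j^+\to Q_j$. Let $t_{j+1}$ be $0$ on the vertices of $H_{j+1}Q_j$ and $1$ on the other vertices of $Q_{j+1}$. An edge along which $t_{j+1}$ changes is dual to a hyperplane bounding a translate of $Q_j$. Its label has rank greater than $j$, and it was not deleted, so the rank is $j+1$. This gives (2), and (3) follows from the previous stage. Property (4) follows from the previous stage and the last assertion of Lemma 4.1. ∎

## 5. Gluing flat classes

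**Theorem 5.1.** *Let $\Gamma$ be hyperbolic and act on $X$ as in §1. Suppose that $\Gamma$ acts without inversions on a tree $\mathcal T$, with one orbit of edges and quasiconvex edge stabilizers. If $x\in h([X/\Gamma])$ is $\ell$-flat on $[X/\Gamma_v]$ for every vertex $v$, then $x$ is $\ell$-flat.*

*Proof.* **Step 1: data on the edge group.** We may multiply $x$ by powers of $\ell$ and add classes of representations of $\Gamma$. The vertex groups are quasiconvex. Extending by Lemma 4.1 and then inducing, we see that every representation of $\Gamma_v$ is a summand of the restriction of a representation of $\Gamma$. We may thus assume that $x$ restricts on $\Gamma_v$ to the class of an actual representation $V_v$. After adding $\mathbb F[\Delta]$, each $V_v$ contains the regular representation of every finite subgroup of $\Gamma_v$. Choose the $V_v$, and paths from $[V_v]$ to $x$ in $\mathbf h([X/\Gamma_v])$, for one vertex in each orbit, and translate them.

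Fix an edge with stabilizer $H$ and ends $v_\pm$, and let $U_\pm=V_{v_\pm}|_H$. The chosen paths compose to a path $\gamma$ from $[U_-]$ to $[U_+]$ in $\mathbf h([X/H])$.

Choose an equivariant map $X\to\mathcal T$ which is simplicial on a subdivision, and let $\tilde E$ be the preimage of the midpoint of our edge. It is bicollared and $H$-cocompact, and it divides $X$ into sides $X_\pm$ corresponding to $v_\pm$. Let $P$ be obtained by cutting $B=[X/\Gamma]$ along $E=[\tilde E/H]$. The $V_v$ define a local system $V$ on $P$, which is $U_-$ and $U_+$ on the two boundary copies of $E$. The class $x$ is obtained from $[V]$ by gluing along $\gamma$.

Choose an $H$-cocompact convex subcomplex $A\supseteq\tilde E$. Replace $x$, the $V_v$ and the paths by their $m$-fold sums, where $m$ is a large power of $\ell$. By Proposition 3.3, $\gamma|_A$ comes from a triangular section. This is an $H$-map from $A$ to the order complex of a poset $\mathcal K$ of cosets in $\operatorname{Iso}(U_-,U_+)$.

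Let $\mathcal L_0$ be the poset of simplices of a sufficiently fine iterated barycentric subdivision of $A$, so that $|\mathcal L_0|=A$. By equivariant simplicial approximation, we may assume that the section is the realization of an order-preserving $H$-map
$$c\colon\mathcal L_0\to\mathcal K .$$
Distinct faces of a simplex lie in distinct $H$-orbits. Give $\sigma\in\mathcal L_0$ the rank $\dim\sigma+1$, and put $d=\dim A+1$.

**Step 2: a covering of $B$.** For $p\in A=|\mathcal L_0|$, let $\sigma(p)$ be the vertex of $|\mathcal L_0|$ with the largest barycentric coordinate at $p$, breaking ties by rank. That coordinate is at least $1/d$. By cocompactness there is $\varepsilon>0$ such that $\sigma(p)$ and $\sigma(p')$ are comparable whenever $d(p,p')<\varepsilon$. Take $Q$ and the points $p_\Sigma$ from Lemma 4.2.

A hyperplane $\Sigma$ bounding $Q$ misses $\tilde E$, so it lies in $X_+$ or in $X_-$. In the first case label it by $\sigma(p_\Sigma)$. In the second case label it by a new symbol $*$ of rank one, incomparable with all elements of $\mathcal L_0$. Apply Lemma 4.3 with $\mathcal L=\mathcal L_0\sqcup\{*\}$ to obtain $\Gamma'$, $\rho$, the extended labelling and the functions $t_i$.

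The covering $\pi_0\colon B_0=[X/\Gamma']\to B$ contains a copy of $E$, the image of $\tilde E$. Cut $B_0$ along this copy to obtain $P_0$. Gluing $P$ and $P_0$ crosswise along their boundaries gives a finite covering $\pi\colon B_1\to B$. The boundary of $P$ which carries $U_-$ is glued to the $X_+$ side of $P_0$.

Define $y\in h(B_1)$ by gluing $[V]$ on $P$ to $[\rho^*U_+]$ on $P_0$. Use $\gamma$ along the copy of $E$ where $P$ carries $U_-$, and the automorphism $-1$ of $U_+$ along the other copy. Then
$$\pi_*y=x+[\pi_{0*}\rho^*U_+].\tag{$\dagger$}$$
Indeed, both sides are obtained from the same local system on $P$ by gluing along $E$. The two gluing paths differ by the automorphism $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ of a summand $U_+\oplus U_+$. The corresponding loop is the product of $[U_+]$ with the class of this matrix in $K_1(\mathbb F)=\mathbb F^\times$, which is trivial.

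By $(\dagger)$ it suffices to show that $y$ is $\ell$-flat.

**Step 3: commuting operators.** This step adapts the construction in [G, §4]. Form the graded $H$-module
$$M=\bigoplus_{k\in\mathbb Z/(d+1)}M_k,\qquad M_0=U_-,\qquad M_k=U_+\ \ (k\ne0).$$
If $c(\sigma)=Tg$, define subsets $c_k(\sigma)\subset\operatorname{Iso}(M_k,U_+)$ by $c_0(\sigma)=Tg$ and $c_k(\sigma)=T$ for $k\neq0$. Let $\Omega_\sigma$ be the set of automorphisms $\Lambda$ of $M$ of degree one such that
$$c_{k+1}(\sigma)\,\Lambda|_{M_k}=c_k(\sigma)\quad\text{for all }k.$$
It is a torsor under $T^{d+1}$, and it is closed under conjugation by its own elements. If $\sigma\le\tau$, then $\Omega_\sigma\subseteq\Omega_\tau$.

Let $\Omega$ be the set of families $\Lambda=(\Lambda_\sigma)_{\sigma\in\mathcal L_0}$ with $\Lambda_\sigma\in\Omega_\sigma$ and $\Lambda_{h\sigma}=h\Lambda_\sigma h^{-1}$ for $h\in H$. There are finitely many orbits of simplices, and their stabilizers have order prime to $\ell$. By coprime action, $\Omega$ is nonempty and $|\Omega|$ is a power of $\ell$.

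Define a bijection $a_\sigma$ of $\Omega\times M$ by $a_\sigma(\Lambda,v)=(\Lambda',\Lambda_\sigma v)$, where
$$\Lambda'_\mu=\begin{cases}\Lambda_{\sigma'}\Lambda_\mu\Lambda_{\sigma'}^{-1}&\text{if $\mu$ has a face $\sigma'\in H\sigma$,}\\ \Lambda_\mu&\text{otherwise.}\end{cases}$$
The face $\sigma'$ is unique when it exists. If $H$ acts trivially on $\Omega$, then $ha_\sigma h^{-1}=a_{h\sigma}$.

*If $\sigma<\tau$, then $a_\sigma$ and $a_\tau$ commute.* Note first that $a_\tau$ changes no $\Lambda_{h\sigma}$. On vectors the two composites act by
$$(\Lambda_\sigma\Lambda_\tau\Lambda_\sigma^{-1})\Lambda_\sigma\qquad\text{and}\qquad\Lambda_\sigma\Lambda_\tau,$$
which agree. If $\mu$ has a face $h\tau$, then its face in $H\sigma$ is $h\sigma$, and both composites conjugate $\Lambda_\mu$ by $\Lambda_{h\sigma}\Lambda_{h\tau}$. For any other $\mu$, both composites change $\Lambda_\mu$ as $a_\sigma$ does.

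**Step 4: a local system.** Put $w=t_1+\dots+t_d$. Call a cube *outer* if it is not contained in $\Gamma'Q$. Outer cubes miss $\Gamma'\tilde E$. Over a vertex $u$ of an outer cube put $\Omega\times M_{w(u)}$, except that over $\Gamma'(Q\cap X_-)$ we put $\Omega\times U_+$.

Along an edge on which $w$ increases and whose label is $\sigma\in\mathcal L_0$, use the transition $a_\sigma$. Along every other edge use the identity. This makes sense: edges leaving $Q$ in $X_+$ have labels in $\mathcal L_0$, and those leaving it in $X_-$ have label $*$.

The labels of a cube form a chain. If they lie in $\mathcal L_0$, let $\sigma_i$ be the one of rank $i$, when it occurs. By Step 3, transport within the cube from $u$ to $u'$ is
$$\prod_i a_{\sigma_i}^{\,t_i(u')-t_i(u)},$$
independently of the path. In all other cubes transport is the identity. So the structure extends over the outer cubes. Extend it constantly over each side of each translate of $Q$, cut along the corresponding translate of $\tilde E$. Let $\Gamma'$ act trivially on $\Omega$, and on $M$ through $\rho$.

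We obtain a covering of $P_0$ with fibre $\Omega$, and a local system on it. Over the boundary the covering is trivial. There the local system is $U_-$ on the $X_+$ side and $U_+$ on the $X_-$ side. Glue on $\Omega\times P$, carrying $V$, by the identity of $U_-$ and by $-1$ on $U_+$. The result is a covering $\pi_1\colon B_2\to B_1$ of degree $|\Omega|$, with a local system $W$. An element stabilizing a cube preserves the $t_i$, so isotropy groups act trivially on the fibres of $\pi_1$.

**Step 5: the class of $W$.** Let $N$ be the subcomplex of the barycentric subdivision of $X$ spanned by the cubes meeting $Q$. It is a regular neighbourhood of $Q$, and $[N/H]$ embeds in $B_0$ by (4). Let $N_\pm$ be its two halves in $P_0$. Let $\Phi$ be the frontier of $N_+$ in $P_0$.

Write $B_1=Z_1\cup Z_2$, where $Z_1=P\cup N_+$ and $Z_2$ is the closure of $P_0-N_+$. Their intersection consists of $\Phi$ and the copy of $E$ along which we glued by $-1$. Over $Z_1$, the system $W$ is the pullback of the system which is $V$ on $P$ and $U_-$ on $N_+$.

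Over $\pi_1^{-1}Z_2$ we define a triangular section $\kappa$ from $W$ to $\rho^*U_+$. Let $e$ be a lift of an outer cube.

* If its labels lie in $\mathcal L_0$ and $\sigma$ is the largest, let $\kappa(e)$ be the coset $c_{w(u)}(\sigma)$ at each vertex $u$. These cosets correspond under transport in $e$, because every transition there belongs to $\Omega_\sigma$.
* If it has the label $*$ or no label, let $\kappa(e)$ be the identity of $U_+$.

An unlabelled outer cube has $w\geq1$, by (2) and (3). It follows that $\kappa$ preserves inclusions of cubes. It therefore defines a section over the subcomplex of the barycentric subdivision spanned by the outer cubes. We extend it by the identity over $N_-$.

Over $\Phi$ the section is the same on all sheets. It is the composite of $|c|$ with the $H$-map to $|\mathcal L_0|=A$ that assigns to each cube its largest label. Any two $H$-maps from a proper $H$-complex to $X$ are equivariantly homotopic. Hence $\gamma(\kappa)$ agrees over $\Phi$ with the restriction of $\gamma$. Over the copy of $E$ in $Z_1\cap Z_2$ it is the constant path.

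Thus $[W]$ is the pullback of the class obtained by gluing $V$ and $U_-$ on $Z_1$ to $\rho^*U_+$ on $Z_2$, by $\gamma$ along $\Phi$ and by $-1$ along $E$. Since $\gamma$ is defined on all of $N_+$, this class is $y$. So $[W]=\pi_1^*y$, and $y$ is $\ell$-flat by Lemma 3.2. ∎

**Proof of Theorem 2.1.** Let $\mathbb F$ be any finite field as in §3. If $\Gamma$ is finite, then $h([X/\Gamma])=K_0(\mathbb F\Gamma)$ is generated by representations. Theorem 5.1 and induction on the hierarchy show that, for every $\Gamma\in\mathcal{QH}$, every class in $h([X/\Gamma])$ is $\ell$-flat.

Put $S=\ker\mathrm{ch}_+$, and let $S_0$ be the finite torsion subgroup of $K^0_\Gamma(X)=K^0_\Delta(X/\Gamma_0)$. Choose a prime $\ell\equiv1\pmod{|\Delta|}$ which does not divide $|S_0|$. The operation $\psi^\ell$ multiplies the degree $2k$ part of the Chern character by $\ell^k$. So it preserves $S$ and acts trivially on $S/S_0$. It acts by powers of $\ell$ on the quotients of the skeletal filtration, so it is bijective on $S_0$.

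Some power of $\psi^\ell$ is therefore the identity on both $S_0$ and $S/S_0$, and a further power is the identity on $S$. Write this power as $\psi^q$, and take $\mathbb F=\mathbb F_q$.

By Theorem 3.1, every $x\in S$ lifts to $h([X/\Gamma])$. Hence some $\ell^kx$ is the Brauer lift of a virtual representation of $\Gamma$ over $\mathbb F$. That Brauer lift is a virtual complex representation of a finite quotient of $\Gamma$. Repeating the argument with a second prime $\ell$, we find that $x$ itself comes from a finite quotient. Since $S$ is finitely generated, one finite quotient $G$ suffices for all of $S$.Proposition 1.3 gives the reverse inclusion $\alpha(R(\Gamma))\subseteq S$. ∎
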